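\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[textwidth=16.5cm,textheight=22.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\sF}{\mathscr F}
\newcommand{\Bb}{\mathscr B_b(\R^d)}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bismut formula for conditional McKean--Vlasov SDEs with distribution-dependent fractional noise of arbitrary Hurst index}
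\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study conditional McKean--Vlasov SDEs with Markovian switching, driven by one fractional Brownian motion whose coefficient depends on the conditional law. For every $H\in(0,1)$ we prove well-posedness and a Bismut formula for the Lions derivative, with bounded measurable terminal functions. The coefficients are Lipschitz continuous and Lions differentiable in the measure. Their derivatives need not be continuous, and the drift need not be differentiable in space. For $H<1/2$ the diffusion coefficient is taken to have bounded variation in time. For $H>1/2$ it may be merely measurable in time; the formula then holds at almost every terminal time, and an example shows that exceptional times do occur. If $H>1/2$ and the diffusion coefficient is uniformly continuous in time, the formula holds at all times, and the resulting gradient estimate is sharp in the time, the switching rate and the initial moment. Finally, the Lions derivative is an entire function of the transition-rate matrix, with remainder estimates of every order and no condition on the support of the rates.
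\end{abstract}

\section{Introduction}

A basic question about a mean-field system is how smoothly its law at time $T$ depends on its initial law. We consider this question for
\begin{equation}\label{eq:main}
 \mathrm dX_t=b(t,X_t,\mu_t,r_t)\dd t+\sigma(t,\mu_t,r_t)\dd B^H_t,
 \qquad X_0=\xi .
\end{equation}
Here $B^H$ is a fractional Brownian motion, $r$ is a finite Markov chain with rate matrix $Q$, and $\mu_t$ is the law of $X_t$ given the chain. Write $(P_Tf)(\mu)=\E f(X_T)$ when $\xi$ has law $\mu$. If $f$ is only bounded and measurable, any differentiability of $P_Tf$ must come from the noise. A Bismut formula \cite{Bis,EL} expresses the derivative as the expectation of $f(X_T)$ times a random weight.

For Brownian noise, Ren and Wang \cite{RW} proved such a formula for the Lions derivative. Singular drifts and interactions are treated in \cite{Wang21,Ren}. Huang and Wang \cite{HW} allowed the noise to depend on the law by splitting it into two independent Brownian motions, and extrinsic derivatives for such noise are studied in \cite{MR}.

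For fractional noise, Fan et al.\ \cite{FHSY} obtained a Bismut formula when $\sigma$ is distribution-free, and constant if $H<1/2$. Fan, Huang and Ling \cite{FHL} recorded the distribution-dependent case as open. They treated equations with a second, independent noise whose coefficient is invertible and distribution-free. Tahmasebi \cite{Tah} considered derivatives in the starting point for a semilinear class with $H>1/2$. When $H<1/2$ and $\sigma$ depends on the law, well-posedness is already an issue. The results of \cite{FHSY,FHL,FZ} on such coefficients require $H>1/2$, those of \cite{GHM} concern additive noise, and the rough path theory of \cite{BCD} needs $H>1/3$ and smoother coefficients.

The closest work is that of Chen and Zhang \cite{CZ}. Their Theorem~4.7 gives a Bismut formula for \eqref{eq:main} when $H>1/2$, $\sigma=\sigma(t,i)$ is distribution-free, and $\nabla_xb$, $D^Lb$ and $\sigma^{-1}$ are H\"older continuous with exponents tied to $H$. Their Theorem~5.2 gives a first-order expansion of the Lions derivative in $Q$, for perturbations that keep the set of positive rates fixed.

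We prove the Bismut formula for every $H\in(0,1)$, for distribution-dependent $\sigma$, and without the H\"older conditions (Theorem~\ref{thm:bismut}). For $H>1/2$ we add to the Lipschitz hypotheses only that $\sigma$ and $\sigma^{-1}$ are bounded and that the Lions derivatives of the coefficients exist. The formula then holds at every left Lebesgue point $T$ of $\sigma$, and Theorem~\ref{thm:counter} shows that it can fail at other times. For $H<1/2$ we also establish well-posedness (Theorem~\ref{thm:wp}). As consequences we obtain sharp gradient estimates (Corollary~\ref{cor:grad}) and analyticity in $Q$ up to and across the boundary of the set of generators (Theorem~\ref{thm:rates}).

Three devices are used. First, we expand the variation of the solution by Duhamel's formula and integrate by parts separately in each term, so that no fractional derivative falls on $\nabla_xb$ or $D^Lb$. For $H>1/2$ the control is a feedback with a singular gain, an idea taken from the couplings of Wang \cite{Wang11} and Fan \cite{Fan}. Subtracting the terminal value of the noise variation follows \cite{HW,FHL}. Second, for $H<1/2$ we show that $t\mapsto\mu_t$ has finite Wasserstein length, although the paths of $X$ are rough. Third, since the Wiener integral is not continuous in the supremum norm of its integrand when $H<1/2$, we compare two solutions through a non-adapted rotation of the noise, given by a Cayley transform. Rotations of Wiener space are a classical tool \cite{UZ}. Ours moves the fractional derivative from the difference of the integrands to their sum.

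Section~\ref{sec:model} describes the model and the fractional estimates. Section~\ref{sec:wp} proves well-posedness, and Section~\ref{sec:bismut} proves the Bismut formula. Section~\ref{sec:app} treats the transition rates and gives the examples. Two auxiliary lemmas are proved in the appendices.

\section{Model Formulation}\label{sec:model}

Let $H\in(0,1)$ and $0<T\le T_0$, and put
\[
 p:=1/\max\{H,1-H\}\in(1,2].
\]
The letter $C$ denotes constants depending only on $H,d,T_0$ and the constant $K$ of Assumption~\ref{ass:lip}. Matrices carry the operator norm, $a^*$ is the transpose of $a$, and $(e_j)$ is the standard basis of $\R^d$. The space $\mathcal P_2(\R^d)$ carries the Wasserstein distance $W_2$, and $\|\mu\|_2:=W_2(\mu,\delta_0)$.

As in \cite{CZ}, the probability space is a product $(\Omega^0\times\Omega^1,\mathbb P^0\otimes\mathbb P^1)$. The first factor carries the chain $r$, which has a finite state space $\mathbb S$ and starts at $i_0$. We write $N=N(\gamma)$ for the number of jumps of a path $\gamma\in D([0,T];\mathbb S)$. If $\lambda\ge\max_i|q_{ii}|$, then $N(r)$ is stochastically dominated by a Poisson variable of mean $\lambda T$.

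The second factor carries the $d$-dimensional process $B^H$ and an independent atomless $\sigma$-field $\sF^1_0$. Together they generate the filtration $(\sF^1_t)$. Initial values belong to $L^2(\sF_0^1;\R^d)$. We write $\E^1$ and $\cL$ for expectation and law under $\mathbb P^1$, and $\|\cdot\|_2$ for the norm of $L^2(\mathbb P^1)$. Along a fixed path $\gamma$, equation \eqref{eq:main} reads
\begin{equation}\label{eq:path}
 X_t=\xi+\int_0^tb(s,X_s,\mu_s,\gamma_s)\dd s+\int_0^ta_s\dd B^H_s,
 \qquad \mu_s=\cL(X_s),\quad a_s=\sigma(s,\mu_s,\gamma_s).
\end{equation}
The last integral is a Wiener integral.

Functions on $[0,T]$ are extended by zero to $\R$. Let $\cH$ be the completion of the $\R^d$-valued step functions on $[0,T]$ under
\[
 \|g\|_\cH^2=\|B^H(g)\|_2^2=c_H\int_\R|\hat g(z)|^2|z|^{1-2H}\dd z,
 \qquad B^H(g):=\int_0^T\langle g,\mathrm dB^H\rangle .
\]
Sobolev's inequality gives
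\begin{equation}\label{eq:sob}
 \|g\|_\cH\le C\|g\|_{L^{1/H}}\quad(H\ge\tfrac12),
 \qquad
 \|g\|_{L^{1/H}}\le C\|g\|_\cH\quad(H\le\tfrac12).
\end{equation}
For $H<1/2$, $\cH$ is a closed subspace of the Sobolev space of order $\frac12-H$, and
\begin{equation}\label{eq:gag}
 \langle g,g'\rangle_\cH=\frac{H(1-2H)}2\iint_{\R^2}
 \frac{\langle g_u-g_y,g'_u-g'_y\rangle}{|u-y|^{2-2H}}\dd u\dd y .
\end{equation}
Indicators of half-lines are uniformly bounded multipliers on Sobolev spaces of order in $(0,\frac12)$ \cite{Str}. Writing $m=\int\one_{[y,\infty)}\dd m_y$, we see that every matrix function $m$ of bounded variation is a bounded multiplier on $\cH$. Still for $H<1/2$, set
\[
 \Lambda g(u):=H(1-2H)\int_\R\frac{g_u-g_y}{|u-y|^{2-2H}}\dd y,
 \qquad
 \bar\Lambda g(u):=\int_\R\frac{|g_u-g_y|}{|u-y|^{2-2H}}\dd y .
\]

For any $H$ and $v\in L^1([0,T];\R^d)$, let $\|v\|_*$ be the supremum of $\int\langle v,g\rangle$ over step functions with $\|g\|_\cH\le1$. If it is finite, there is a unique $h_v\in\cH$ with $\langle h_v,g\rangle_\cH=\int\langle v,g\rangle$, and $\|h_v\|_\cH=\|v\|_*$. By \eqref{eq:sob},
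\begin{equation}\label{eq:dual}
 \|v\|_*\le C\|v\|_{L^p}\qquad(H\le\tfrac12).
\end{equation}
The identity defining $h_v$ extends by density to all $g\in\cH$ if $H\le1/2$ and $v\in L^p$. It extends to all bounded $g$ if $H>1/2$ and $v$ is bounded.

\begin{lemma}\label{lem:interp}
Suppose that $\sup|g|\le M$, $\|g\|_{L^1}\le\ell$, and the total variation of $g$ on $\R$ is at most $V$.
\begin{enumerate}[(i)]
\item If $H>1/2$, then $\|g\|_*^2\le CMV^{2H-1}\ell^{2-2H}$.
\item If $H<1/2$, then $\|g\|_\cH^2\le CMV^{1-2H}\ell^{2H}$ and $\|\bar\Lambda g\|_{L^p}\le CM^HV^{1-2H}\ell^H$. Moreover, $\langle g,g'\rangle_\cH=\int\langle\Lambda g,g'\rangle$ for all $g'\in\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta_z=g(\cdot+z)-g$. Then $\sup|\Delta_z|\le2M$ and $\|\Delta_z\|_{L^1}\le\min\{V|z|,2\ell\}$. For $H>1/2$, Plancherel's theorem and the Cauchy--Schwarz inequality give
\[
 \|g\|_*^2\le C\int|\hat g(z)|^2|z|^{2H-1}\dd z=C\int\|\Delta_z\|_{L^2}^2|z|^{-2H}\dd z .
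\]
For $H<1/2$, \eqref{eq:gag} and Minkowski's inequality give
\[
 \|g\|_\cH^2=C\int\|\Delta_z\|_{L^2}^2|z|^{2H-2}\dd z,
 \qquad
 \|\bar\Lambda g\|_{L^p}\le\int\|\Delta_z\|_{L^p}|z|^{2H-2}\dd z .
\]
Interpolating between $L^1$ and $L^\infty$ and substituting $z=\ell z'/V$ yields the three bounds. The last identity follows by symmetry from \eqref{eq:gag}. The integrals converge absolutely because $\bar\Lambda g\in L^p$ and $g'\in L^{1/H}$.
\end{proof}

Let $\D$ and $\delta$ be the Malliavin derivative and the divergence with respect to $B^H$, with $\gamma$ and $\sF_0^1$ held fixed. We write
\[
 \D_vF:=\langle\D F,h_v\rangle_\cH,\qquad \cI(v):=\delta(h_v),
 \qquad\text{so that}\qquad \E^1\D_vF=\E^1[F\,\cI(v)].
\]
Let $B^H_t=\int_0^tK_H(t,s)\dd W_s$ be the Volterra representation. The operator $K_H^{-1}$ preserves adaptedness. Hence, if $v$ is adapted and $\E^1\|v\|_*^2<\infty$, then $\cI(v)$ is an It\^o integral (see \cite[Section~2]{FHSY}):
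\begin{equation}\label{eq:ito}
 \cI(v)=\int_0^T\Big\langle K_H^{-1}\Big(\int_0^\cdot v_u\dd u\Big)(s),\mathrm dW_s\Big\rangle,
 \qquad \|\cI(v)\|_2^2=\E^1\|v\|_*^2 .
\end{equation}
Suppose in addition that $\|v\|_*\le c$ almost surely, and let $\zeta=B^H(g)$ with $g\in\cH$. The product rule \cite[Proposition~1.3.3]{Nua} and Burkholder's inequality in $L^4$ give
\begin{equation}\label{eq:prod}
 \cI(\zeta v)=\zeta\,\cI(v)-\langle g,h_v\rangle_\cH,
 \qquad \|\cI(\zeta v)\|_2\le Cc\|\zeta\|_2 .
\end{equation}
No Malliavin derivative of $v$ enters this formula.

\section{Well-posedness}\label{sec:wp}

\begin{assumption}\label{ass:lip}
The coefficients are measurable, $\sigma$ takes values in the invertible $d\times d$ matrices, and the following hold on $[0,T_0]$ for some $K\ge1$.
\begin{enumerate}[(i)]
\item $|b(t,0,\delta_0,i)|+\|\sigma(t,\mu,i)\|+\|\sigma(t,\mu,i)^{-1}\|\le K$, and
\[
 |b(t,x,\mu,i)-b(t,y,\nu,i)|+\|\sigma(t,\mu,i)-\sigma(t,\nu,i)\|\le K\big(|x-y|+W_2(\mu,\nu)\big).
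\]
\item If $H<1/2$, then $\|\sigma(t,\mu,i)-\sigma(s,\mu,i)\|\le|\chi(t)-\chi(s)|$ for a nondecreasing right-continuous function $\chi$ with values in $[0,K]$.
\end{enumerate}
\end{assumption}

A solution of \eqref{eq:path} is a continuous adapted process with $\E^1\sup_t|X_t|^2<\infty$ that satisfies the equation. For $H<1/2$ we also require $a$ to have bounded variation, which gives a meaning to the Wiener integral. A solution of \eqref{eq:main} is an adapted process that solves \eqref{eq:path} along almost every path of $r$.

\subsection{The frozen equation}

Call a measurable matrix function $a$ \emph{admissible} if $\|a\|,\|a^{-1}\|\le K$ and, when $H<1/2$, $a$ is right-continuous with
\[
 V_t=V_t(a):=\|a_0\|+\operatorname{Var}(a;[0,t])<\infty .
\]
Let $\beta(t,x)$ be measurable and $K$-Lipschitz in $x$, with $\beta(\cdot,0)$ bounded. Consider
\begin{equation}\label{eq:frozen}
 X_t=\xi+\int_0^t\beta(s,X_s)\dd s+Z_t,\qquad Z_t:=\int_0^ta_s\dd B^H_s .
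\end{equation}
The components of $Z$ are $Z^j_t=B^H(k^j_t)$, where $k_t^j:=\one_{[0,t]}a^*e_j$. For $H<1/2$ we have the pathwise formula
\begin{equation}\label{eq:Z}
 Z_t=\int_{[0,t]}\mathrm da_y\,(B^H_t-B^H_y),
\end{equation}
where the measure $\mathrm da$ includes the atom $a_0$ at $0$. For every $H$, the process $Z$ has continuous paths, so \eqref{eq:frozen} has a unique solution.

Put $A_s:=\nabla\beta(s,X_s)$, with the value $0$ where the gradient does not exist. Let $J_{t,s}$ solve $\partial_tJ_{t,s}=A_tJ_{t,s}$, $J_{s,s}=I$. Then $\partial_sJ_{t,s}=-J_{t,s}A_s$ and $\|J_{t,s}\|\le e^{KT}$. The next lemma is proved in Appendix~\ref{app:frozen}.

\begin{lemma}\label{lem:mall}
For $t>0$, the variable $X_t$ has a density and belongs to $\D^{1,2}$. Almost surely, for all bounded $v$ with $\|v\|_*<\infty$,
\begin{equation}\label{eq:mall}
 \D_vX_t=\int_0^tJ_{t,s}a_sv_s\dd s .
\end{equation}
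\end{lemma}

\begin{lemma}\label{lem:length}
Let $H<1/2$. The $W_2$-length of the curve $(\cL(X_u))_{u\le t}$ is at most
\[
 \int_0^t\|\beta(u,X_u)\|_2\dd u+C\int_0^t(t-s)^{H-1}V_s\dd s .
\]
\end{lemma}

\begin{proof}
Length is lower semicontinuous, so by mollification we may assume that $\beta$ is $C^1$ in $x$.

\smallskip\noindent\textit{Step 1: an equation for the laws.}
For $\eps\ge0$ put $\rho_\eps(u)=(u^2+\eps^2)^H-\eps^{2H}$, with the convention $\rho_0'(0)=0$. For $s\le u$ define
\[
 \Gamma^\eps_{s,u}:=\frac12\int_{[0,s]}\big(\rho_\eps'(u-y)-\rho_\eps'(u-s)\big)\dd a_y .
\]
Since $0\le\rho_\eps'(u)\le2Hu^{2H-1}$ for $u>0$, we have
\begin{equation}\label{eq:Gamma}
 \|\Gamma^\eps_{s,u}\|\le V_s(u-s)^{2H-1}\quad(s<u),
 \qquad
 \|\Gamma^\eps_{u,u}\|\le\int_{[0,u)}(u-y)^{2H-1}\dd V_y .
\end{equation}
Let $\Pi_{s,u}=\Gamma^0_{s,u}+\int_0^sA_y\Pi_{y,u}\dd y$. This matrix is $\sF_s^1$-measurable. By Gronwall's inequality, $\|\Pi_{s,u}\|\le CV_s(u-s)^{2H-1}$ for $s<u$. We claim that, for $f\in C_c^\infty(\R^d)$,
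\begin{equation}\label{eq:FP}
 \E^1f(X_t)-\E^1f(\xi)=\int_0^t\E^1\Big[\langle\nabla f(X_u),\beta(u,X_u)\rangle
 +\sum_j\langle\nabla\partial_jf(X_u),\Pi_{u,u}a_u^*e_j\rangle\Big]\dd u .
\end{equation}

For $\eps>0$ we have $\rho_\eps(u)=c\int_0^\infty(1-e^{-zu^2})e^{-z\eps^2}z^{-1-H}\dd z$. Thus $\rho_\eps$ is the variance function of a smooth centered Gaussian process with stationary increments. Let $B^\eps$ consist of $d$ independent copies, independent of $\xi$. Define $X^\eps$ and $\Pi^\eps$ with $B^\eps,\Gamma^\eps$ in place of $B^H,\Gamma^0$. The chain rule gives \eqref{eq:FP} for $X^\eps$, with $\langle\nabla f(X^\eps_u),a_u\dot B^\eps_u\rangle$ as the second term.

The covariance of $B^\eps_s$ and $\dot B^\eps_u$ is $\frac12(\rho_\eps'(u)-\rho_\eps'(u-s))I$. Shifting $B^\eps$ in this direction changes $Z_s$ at the rate $\Gamma^\eps_{s,u}$, by \eqref{eq:Z}, and hence changes $X^\eps_s$ at the rate $\Pi^\eps_{s,u}$. Gaussian integration by parts therefore gives \eqref{eq:FP} for $(X^\eps,\Pi^\eps)$.

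Since $\rho_\eps(u)\le|u|^{2H}$, Kolmogorov's tightness criterion shows that $B^\eps\to B^H$ in law in $C([0,T];\R^d)$. By Skorokhod's representation we may assume almost sure uniform convergence. The claim then follows by dominated convergence, using \eqref{eq:Gamma}.

\smallskip\noindent\textit{Step 2: a velocity field.}
For $s<u$ put $v^{s,u}_y=\one_{[s,u]}(y)\,a_y^{-1}\big(I-(y-s)A_y\big)/(u-s)$. Then
\[
 \int_s^uJ_{u,y}a_yv^{s,u}_y\dd y=\frac1{u-s}\int_s^u\partial_y\big[(y-s)J_{u,y}\big]\dd y=I .
\]
Let $\Psi$ be a bounded $\sF_s^1$-measurable vector. By \eqref{eq:mall}, \eqref{eq:dual} and \eqref{eq:ito},
\[
 \E^1\langle\nabla\partial_jf(X_u),\Psi\rangle=\E^1[\partial_jf(X_u)\,\cI(v^{s,u}\Psi)],
 \qquad \|\cI(v^{s,u}\Psi)\|_2\le C(u-s)^{-H}\|\Psi\|_2 .
\]
Hence the integrand in \eqref{eq:FP} equals $\E^1\langle\nabla f(X_u),\Xi_u\rangle$, where
\[
 \Xi^j_u=\beta^j(u,X_u)+\cI(v^{0,u}\Gamma^0_{u,u}a_u^*e_j)+\int_0^u\cI(v^{s,u}A_s\Pi_{s,u}a_u^*e_j)\dd s .
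\]
We have $u^{-H}\le(u-y)^{-H}$ and $\int_0^u(u-s)^{H-1}V_s\dd s=H^{-1}\int_{[0,u)}(u-y)^H\dd V_y$. Therefore
\begin{equation}\label{eq:speed}
 \|\Xi_u\|_2\le\|\beta(u,X_u)\|_2+C\int_{[0,u)}(u-y)^{H-1}\dd V_y .
\end{equation}
Thus the laws solve the continuity equation with velocity $\E^1[\Xi_u\mid X_u=x]$. By \cite[Theorem~8.3.1]{AGS}, the $W_2$-length of a weakly continuous solution of the continuity equation is at most the time integral of the $L^2$ norm of its velocity. Integrating \eqref{eq:speed} over $[0,t]$ completes the proof.
\end{proof}

\subsection{A coupling argument}

Given admissible $a$ and $a'$, define
\[
 \kappa_s(u):=\begin{cases}1,&H\ge\frac12,\\
 1+|u-s|^{2H-1}+\bar\Lambda a(u)+\bar\Lambda a'(u),&H<\frac12,\end{cases}
 \qquad
 \cK w(t):=\sup_{s\le T}\|\kappa_sw\|_{L^p(0,t)} .
\]
For $H<1/2$, splitting the increments of the product $k^j_s=\one_{(-\infty,s]}a^*e_j$ gives
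\begin{equation}\label{eq:Lk}
 |\Lambda k^j_s|\le C\kappa_s .
\end{equation}
The same bound holds with $a'$ in place of $a$.

\begin{lemma}\label{lem:coupling}
Suppose that $\|a'-a\|\le1/K$ on $[0,t]$. There is a fractional Brownian motion $\widehat B$, measurable with respect to $B^H$, such that
\[
 \sup_{s\le t}\Big\|\int_0^sa'\dd\widehat B-\int_0^sa\dd B^H\Big\|_2\le C\,\cK(\|a'-a\|)(t).
\]
\end{lemma}

\begin{proof}
For $H\ge1/2$, take $\widehat B=B^H$ and use \eqref{eq:sob}. Let $H<1/2$. On $[0,t]$ we have $|(a+a')x|\ge2|ax|-|x|/K\ge|x|/K$. Hence
\[
 m:=\one_{[0,t]}(a+a')^{-1}(a'-a)
\]
has bounded variation, and $\|m\|\le K\|a'-a\|$. The operator $\mathsf Mg:=m^*g$ is bounded on $\cH$. Let $\mathsf M^*$ be its adjoint in $\cH$. If $g$ has bounded variation, Lemma~\ref{lem:interp}(ii) gives $\langle g,\mathsf Mg'\rangle_\cH=\int\langle m\Lambda g,g'\rangle$, that is,
\begin{equation}\label{eq:adj}
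 \mathsf M^*g=h_{m\Lambda g}.
\end{equation}

The operator $\mathsf A:=\mathsf M-\mathsf M^*$ is skew-adjoint. Therefore $\|(I+\mathsf A)^{-1}\|\le1$, and $\mathsf O:=(I+\mathsf A)^{-1}(I-\mathsf A)$ is orthogonal. Consequently $\widehat B(g):=B^H(\mathsf Og)$ defines a fractional Brownian motion.

Fix $s\le t$ and $j$. Put $k=\one_{[0,s]}a^*e_j$ and $k'=\one_{[0,s]}a'^*e_j$. Then $k'-k=\mathsf M(k+k')$, and so
\begin{equation}\label{eq:cayley}
 (I+\mathsf A)(\mathsf Ok'-k)=(k'-k)-\mathsf A(k+k')=\mathsf M^*(k+k')=h_{m\Lambda(k+k')} .
\end{equation}
By \eqref{eq:dual} and \eqref{eq:Lk},
\[
 \|\widehat B(k')-B^H(k)\|_2=\|\mathsf Ok'-k\|_\cH\le C\|m\Lambda(k+k')\|_{L^p}\le C\,\cK(\|a'-a\|)(t).\qedhere
\]
\end{proof}

The next lemma replaces Gronwall's inequality. Its constant grows only exponentially in the variation, which will allow us to average over the chain.

\begin{lemma}\label{lem:weight}
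For every $C_0\ge1$ there is a step function $\varrho\ge1$ with $C_0\cK\varrho\le\varrho/2$. It satisfies $\varrho\le C$ if $H\ge1/2$, and $\varrho\le e^{C(1+V_T(a)+V_T(a'))}$ if $H<1/2$. Here $C$ also depends on $C_0$.
\end{lemma}

\begin{proof}
Split $[0,T]$ into consecutive intervals $I_1,\dots,I_n$ with $C_0^p\sup_s\int_{I_j}\kappa_s^p\le1/8$. For $H\ge1/2$ we can take $n\le C$. For $H<1/2$ we have $(1-2H)p<1$, and Lemma~\ref{lem:interp} gives $\|\bar\Lambda a\|_{L^p}^p\le C(1+V_T(a))$. So we can take $n\le C(1+V_T(a)+V_T(a'))$. Set $\varrho^p=2^j$ on $I_j$. Then $(C_0\cK\varrho)^p\le2^{j+1}/8\le(\varrho/2)^p$ on $I_j$.
\end{proof}

From now on, $L\ge1$ denotes a quantity of the form
\begin{equation}\label{eq:L}
 L=\begin{cases}C,&\text{if $H\ge1/2$ or $\sigma$ is distribution-free},\\
 e^{C(1+N+\|\xi\|_2)},&\text{otherwise}.\end{cases}
\end{equation}

\begin{theorem}\label{thm:wp}
Let $H\in(0,1)$ and let Assumption~\ref{ass:lip} hold. For every $\gamma$ and $\xi$, equation \eqref{eq:path} has a unique solution. If $H<1/2$, then
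\begin{equation}\label{eq:BV}
 V_T(a)\le C(1+N+\|\xi\|_2).
\end{equation}
If $(\mu'_t)$ is the flow of laws starting from $\xi'$, and $\|\xi'-\xi\|_2\le1$, then
\begin{equation}\label{eq:stab}
 \sup_{t\le T}W_2(\mu_t,\mu_t')\le L\|\xi'-\xi\|_2 .
\end{equation}
Moreover, \eqref{eq:main} has a unique solution, and $\E\sup_{t\le T}|X_t|^2<\infty$.
\end{theorem}

\begin{proof}
\noindent\textit{Step 1: the a priori bound for $H<1/2$.}
By \eqref{eq:Z}, $\|Z_s\|_2\le CV_s$. Gronwall's inequality then gives $\|X_s\|_2\le C(1+\|\xi\|_2+V_s)$. By Assumption~\ref{ass:lip}, $V_t$ is at most $2K(1+N)$ plus $K$ times the length of $(\mu_s)_{s\le t}$. Lemma~\ref{lem:length} yields
\[
 V_t\le C(1+N+\|\xi\|_2)+C\int_0^t(t-s)^{H-1}V_s\dd s .
\]
The singular Gronwall inequality \cite[Lemma~7.1.1]{Hen} gives \eqref{eq:BV}.

\smallskip\noindent\textit{Step 2: existence.}
For $H\ge1/2$, the usual Picard iteration converges; see \cite[Theorem~3.1]{FHSY} and \cite[Theorem~3.4]{CZ} for $H>1/2$.

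For $H<1/2$, let $X^n$ solve \eqref{eq:path} with $a$ replaced by the delayed coefficient $a^n_t=\sigma(t,\mu^n_{(t-1/n)_+},\gamma_t)$. On successive intervals of length $1/n$, this is a Lipschitz McKean--Vlasov equation with a given additive noise. By Lemma~\ref{lem:length} and induction, $a^n$ is admissible. Step~1 applies unchanged and bounds $V_T(a^n)$ uniformly in $n$. By Helly's theorem, a subsequence of $(a^n)$ converges pointwise to some $a$ of bounded variation.

Put $Z=\int a\dd B^H$. Lemma~\ref{lem:interp}(ii) gives $\sup_t\|Z^n_t-Z_t\|_2\to0$. Let $X$ solve the McKean--Vlasov equation with additive noise $Z$. Gronwall's inequality gives $\sup_t\|X^n_t-X_t\|_2\to0$. Hence $a_t=\sigma(t,\cL(X_t),\gamma_t)$, and $X$ solves \eqref{eq:path}.

\smallskip\noindent\textit{Step 3: stability and uniqueness.}
Let $X,X'$ be any two solutions. Put $\eps=\|\xi'-\xi\|_2$ and $w(t)=W_2(\mu_t,\mu'_t)$, and assume that $\eps<K^{-2}$. Let $t_*$ be the largest $t\le T$ such that $w\le K^{-2}$ on $[0,t]$.

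For $t\le t_*$, take $\widehat B$ from Lemma~\ref{lem:coupling}. Let $\widehat X$ solve the frozen equation of $X'$, with initial value $\xi'$ and noise $\widehat B$. Since $\widehat B$ is independent of $\xi'$, we have $\cL(\widehat X_s)=\mu'_s$. Gronwall's inequality gives
\begin{equation}\label{eq:coupled}
 w(t)\le\sup_{s\le t}\|\widehat X_s-X_s\|_2\le C_0\eps+C_0\cK w(t).
\end{equation}
If $\sigma$ is distribution-free, then $a=a'$ and this holds with $\kappa_s=1$. By Lemma~\ref{lem:weight}, $\sup_{[0,t_*]}w/\varrho\le2C_0\eps$. In view of \eqref{eq:BV}, all terms in \eqref{eq:coupled} are at most $L\eps$.

If $L\eps<K^{-2}$, continuity of $w$ forces $t_*=T$. For $\eps=0$ the two flows of laws coincide, so $X=X'$. Subdividing the segment from $\xi$ to $\xi'$ gives \eqref{eq:stab}.

\smallskip\noindent\textit{Step 4: the conditional equation.}
By uniqueness, the full sequences of approximations in Step~2 converge. At time $t$, each approximation is a measurable function of $\gamma|_{[0,t]}$, and so is the limit. Substituting $\gamma=r$ gives the solution of \eqref{eq:main}. Its moment bound follows from Gronwall's inequality once $\E\sup_t|Z_t|^2<\infty$. For $H<1/2$ this follows from \eqref{eq:Z} and \eqref{eq:BV}. For $H\ge1/2$ it follows from Kolmogorov's criterion, since $Z$ is Gaussian given $r$ and $\|Z_t-Z_s\|_2\le C|t-s|^H$.
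\end{proof}

\section{Bismut Formula}\label{sec:bismut}

A function $\Phi$ on $\mathcal P_2(\R^d)$ is called \emph{$L$-differentiable} if its lift $\xi\mapsto\Phi(\cL(\xi))$ to $L^2$ of an atomless probability space is Fr\'echet differentiable. The gradient of the lift then has the form $D^L\Phi(\mu)(\xi)$, where $D^L\Phi(\mu)\in L^2_\mu$ depends only on $\mu=\cL(\xi)$ \cite{Car,GT}. We write $D^L_\phi\Phi(\mu)=\langle D^L\Phi(\mu),\phi\rangle_{L^2_\mu}$. This notion implies the one used in \cite{CZ}, which involves only perturbations of the form $\phi(\xi)$.

\begin{assumption}\label{ass:diff}
For all $t,x,i$, the maps $b(t,x,\cdot,i)$ and $\sigma(t,\cdot,i)$ are $L$-differentiable.
\end{assumption}

If $H\le1/2$, we call every $T$ \emph{regular}. If $H>1/2$, we call $T$ regular when
\begin{equation}\label{eq:regular}
 \lim_{h\downarrow0}\frac1h\int_{T-h}^T\|\sigma(u,\nu,i)-\sigma(T,\nu,i)\|\dd u=0
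 \qquad\text{for all }\nu\text{ and }i .
\end{equation}
By the Lipschitz condition, it suffices to check \eqref{eq:regular} for a countable dense set of measures. Hence almost every $T$ is regular. If $\sigma$ is left-continuous in time, every $T$ is regular.

In this section Assumptions~\ref{ass:lip} and~\ref{ass:diff} are in force. Fix $\gamma$ and $\xi$, and use the notation of Section~\ref{sec:wp} with $\beta(s,x)=b(s,x,\mu_s,\gamma_s)$. For a bounded measurable matrix function $\Sigma$ and $s\le t$, define a Gaussian vector $\zeta_{t,s}$ by
\begin{equation}\label{eq:zeta}
 \zeta_{t,s}=\int_0^s\Sigma_u\dd B^H_u\quad(H\ge\tfrac12),
 \qquad
 \zeta^j_{t,s}=\cI\big(\one_{[0,t]}\,a^{-1}\Sigma\,\Lambda k^j_s\big)\quad(H<\tfrac12).
\end{equation}
It is continuous in $(t,s)$ as an $L^2$-valued map. By \eqref{eq:sob}, \eqref{eq:dual} and \eqref{eq:Lk}, we have $\|\zeta_{t,s}\|_2\le C\cK(\|\Sigma\|)(t)$, where $\cK$ is formed with $a'=a$.

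For $\eta\in L^2(\sF_0^1;\R^d)$, the linearized system is
\begin{equation}\label{eq:lin}
\begin{aligned}
 G_t&=J_{t,0}\eta+\zeta_{t,t}+\int_0^tJ_{t,s}(F_s+A_s\zeta_{t,s})\dd s,\\
 F_s&=\E^1\big[D^Lb(s,x,\mu_s,\gamma_s)(X_s)G_s\big]\big|_{x=X_s},
 \qquad
 \Sigma_s=\E^1\big[D^L\sigma(s,\mu_s,\gamma_s)(X_s)G_s\big].
\end{aligned}
\end{equation}
Write $u_f(\xi):=\E^1f(X_T)$ for the solution of \eqref{eq:path} starting from $\xi$.

\begin{lemma}\label{lem:smooth}
System \eqref{eq:lin} has a unique bounded measurable solution $G:[0,T]\to L^2(\mathbb P^1;\R^d)$. It is linear in $\eta$, and
\begin{equation}\label{eq:linbound}
 \|G_t\|_2+\|F_t\|_2+\|\zeta_{t,s}\|_2\le L\|\eta\|_2 .
\end{equation}
For every $T$ and $f\in C^2_b(\R^d)$, the map $u_f$ is Fr\'echet differentiable at $\xi$, with derivative $\eta\mapsto\E^1\langle\nabla f(X_T),G_T\rangle$.
\end{lemma}

\begin{proof}
The Lipschitz condition gives $|F_s|,\|\Sigma_s\|\le K\|G_s\|_2$. Thus the part of \eqref{eq:lin} that depends on $G$ has $L^2$ norm at most $C_0\cK(\|G_\cdot\|_2)(t)$. By Lemma~\ref{lem:weight}, it is a contraction for the norm $\sup_t\|G_t\|_2/\varrho(t)$. If $\sigma$ is distribution-free, then $\zeta=0$ and we use $\kappa_s=1$. This proves the first assertions.

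Let $\xi_n=\xi+\eps_n\eta_n$, where $\eps_n\downarrow0$ and $\|\eta_n\|_2=1$. Let $\mu^n$ and $a^n$ correspond to $\xi_n$, and put
\[
 \Sigma^n_s=\frac{a^n_s-a_s}{\eps_n},\qquad
 F^n_s=\frac{b(s,X_s,\mu^n_s,\gamma_s)-b(s,X_s,\mu_s,\gamma_s)}{\eps_n}.
\]
Both are uniformly bounded by \eqref{eq:stab}. Along a subsequence, $\eta_n\to\eta$ weakly in $L^2$. We may also assume that $\Sigma^n\to\Sigma$ weakly$^*$ in $L^\infty([0,T])$, and $F^n\to F$ weakly$^*$ in $L^\infty([0,T]\times\Omega^1)$. Define $\zeta$ and $G$ from these limits by \eqref{eq:zeta} and the first line of \eqref{eq:lin}.

Fix $t$. For large $n$, let $\widehat B^n$ and $\widehat X^n$ be the coupled processes of \eqref{eq:coupled}. For $s\le t$ set
\[
 \Upsilon^n_s=\frac{\widehat X^n_s-X_s}{\eps_n},\qquad
 \zeta^n_s=\frac1{\eps_n}\Big(\int_0^sa^n\dd\widehat B^n-Z_s\Big).
\]
These are bounded in $L^2$, uniformly in $n$ and $s$.

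\smallskip\noindent\textit{Step 1: $\zeta^n_s\to\zeta_{t,s}$ weakly in $L^2$.}
For $H\ge1/2$ this follows from \eqref{eq:sob}. For $H<1/2$, identity \eqref{eq:cayley} shows that the $j$th component of $\zeta^n_s$ is $B^H(z_n)$, where
\[
 (I+\mathsf A_n)z_n=h_{v_n},\qquad
 v_n=\one_{[0,t]}(a+a^n)^{-1}\Sigma^n\Lambda\big(\one_{[0,s]}(a+a^n)^*e_j\big).
\]
We have $a^n\to a$ uniformly, and the variations are bounded by \eqref{eq:BV}. By Lemma~\ref{lem:interp}(ii), the last factor of $v_n$ tends to $2\Lambda k_s^j$ in $L^p$. Hence $v_n\to v:=\one_{[0,t]}a^{-1}\Sigma\Lambda k^j_s$ weakly in $L^p$, and $h_{v_n}\to h_v$ weakly in $\cH$.

Let $g$ be a step function. Then $\mathsf M_ng\to0$ by Lemma~\ref{lem:interp}(ii), and $\mathsf M_n^*g\to0$ by \eqref{eq:adj}. Since $(z_n)$ is bounded, $\langle\mathsf A_nz_n,g\rangle_\cH=-\langle z_n,\mathsf A_ng\rangle_\cH\to0$. Thus $z_n\to h_v$ weakly, as required.

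\smallskip\noindent\textit{Step 2: $\Upsilon^n_t\to G_t$ weakly in $L^2$.}
Define $R^n_s$ by
\[
 \eps_nR^n_s=b(s,\widehat X^n_s,\mu^n_s,\gamma_s)-b(s,X_s,\mu^n_s,\gamma_s)-A_s(\widehat X^n_s-X_s).
\]
Then $|R^n_s|\le2K|\Upsilon^n_s|$. Variation of constants gives
\[
 \Upsilon^n_t=J_{t,0}\eta_n+\zeta^n_t+\int_0^tJ_{t,s}(F^n_s+R^n_s+A_s\zeta^n_s)\dd s .
\]
Fix $s>0$. Apply Lemma~\ref{lem:joint} to $g(x,y)=b(s,x,\cL(X_s+y),\gamma_s)$, with $y$ in the closed span of $(\Upsilon^n_s)_n$. Since $X_s$ has a density, $g$ is almost surely Fr\'echet differentiable at $(X_s,0)$. Expanding both values of $b$ in the definition of $R^n_s$ around this point gives
\[
 |R^n_s|\le o_n\big(|\Upsilon^n_s|+\|\Upsilon^n_s\|_2\big),
\]
where $o_n\to0$ in probability. So $R^n_s\to0$ in probability. Being bounded in $L^2$, it also tends to $0$ weakly. Testing against an element of $L^2$ and using dominated convergence in $s$ proves the claim.

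\smallskip\noindent\textit{Step 3: identification of the limit.}
For each $t$ we have $\mu^n_t=\cL(X_t+\eps_n\Upsilon^n_t)$. By Assumption~\ref{ass:diff} and Step~2, $F^n_t$ and $\Sigma^n_t$ converge pointwise to the expressions in the second line of \eqref{eq:lin}. These limits agree almost everywhere with the weak$^*$ limits. Hence $G$ is the solution $G^\eta$ of \eqref{eq:lin}.

For $f\in C^2_b$, Taylor's formula and Step~2 with $t=T$ give
\[
 \frac{u_f(\xi_n)-u_f(\xi)}{\eps_n}=\E^1\langle\nabla f(X_T),\Upsilon^n_T\rangle+O(\eps_n)
 \longrightarrow\E^1\langle\nabla f(X_T),G^\eta_T\rangle .
\]
By \eqref{eq:linbound}, $\E^1\langle\nabla f(X_T),G_T^{\eta_n}\rangle$ has the same limit. Every sequence $(\eps_n,\eta_n)$ has a subsequence of this kind, which proves Fr\'echet differentiability.
\end{proof}

We next construct controls that produce $J_{T,s}$ from the noise after time $s$. We say that $\sigma$ is \emph{uniformly continuous in time} if $\|\sigma(t,\mu,i)-\sigma(s,\mu,i)\|\le\varpi(|t-s|)$ for some modulus of continuity $\varpi$. Constants $C_\varpi$ may also depend on $\varpi$.

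\begin{lemma}\label{lem:control}
Let $T$ be regular. There is a jointly measurable family of bounded adapted matrix processes $U^s$, $0\le s<T$, vanishing outside $[s,T]$, such that for all $e\in\R^d$
\begin{equation}\label{eq:control}
 \D_{U^se}X_T=J_{T,s}e,\qquad
 \|U^se\|_*\le C\,n^{(H-1/2)_+}\big((T-s)\wedge\tau\big)^{-H}|e| .
\end{equation}
The numbers $n\ge1$ and $\tau\in(0,T]$ can be chosen as follows.
\begin{enumerate}[(i)]
\item If $H\le1/2$, then $n=1$ and $\tau=T$.
\item If $H>1/2$, then $n=N+1$. One value of $\tau$ serves for all paths $\gamma$ and all initial values in a ball around $\xi$.
\item If $H>1/2$ and $\sigma$ is uniformly continuous in time, one may instead take $\tau=T$ and $n=C_\varpi(1+N+T\|\xi\|_2)$. The term $T\|\xi\|_2$ can be omitted if $\sigma$ is distribution-free.
\end{enumerate}
\end{lemma}

\begin{proof}
For $H\le1/2$, take $U^s_u=\one_{[s,T]}(u)a_u^{-1}J_{u,s}/(T-s)$ and use \eqref{eq:mall} and \eqref{eq:dual}. Let $H>1/2$.

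\smallskip\noindent\textit{Step 1: a feedback control.}
Suppose that $S$ is a matrix step function with at most $n$ steps, that $\|S^{-1}\|\le K$, and that
\begin{equation}\label{eq:S}
 E(t):=\int_t^T\|a_uS_u^{-1}-I\|\dd u\le\frac{T-t}2,\qquad T-\tau\le t\le T .
\end{equation}
For $s\ge T-\tau$ and $s\le u<T$ define
\[
 \dot Y_u=A_uY_u-\frac4{T-u}a_uS_u^{-1}Y_u,\quad Y_s=I,
 \qquad U^s_u=\frac4{T-u}S_u^{-1}Y_u .
\]
Put $\ell=T-s$. Integration by parts and \eqref{eq:S} give
\[
 \int_s^t\frac{\|a_uS_u^{-1}-I\|}{T-u}\dd u\le\frac{E(s)}\ell+\int_s^t\frac{E(u)}{(T-u)^2}\dd u
 \le\frac12+\frac12\log\frac\ell{T-t}.
\]
For $e\ne0$ we have $\frac{\mathrm d}{\mathrm du}\log|Y_ue|\le K-4\big(1-\|a_uS_u^{-1}-I\|\big)/(T-u)$. Hence
\[
 \|Y_t\|\le e^{KT+2}(T-t)^2/\ell^2 .
\]
In particular $Y_{T-}=0$. By variation of constants, this says that $J_{T,s}=\int_s^TJ_{T,u}a_uU^s_u\dd u$, which is the first part of \eqref{eq:control}.

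The function $Y_u/(T-u)$ is bounded by $C/\ell$, and its derivative is bounded by $C/\ell^2$. Thus $U^s$ has supremum at most $C/\ell$, total variation at most $Cn/\ell$, and $L^1$ norm at most $C$. Lemma~\ref{lem:interp}(i) gives the second part of \eqref{eq:control}. For $s<T-\tau$, take $U^s=U^{T-\tau}J_{T-\tau,s}$.

\smallskip\noindent\textit{Step 2: the choice of $S$.}
By \eqref{eq:sob} and the linear growth of $b$, uniformly in $\gamma$,
\begin{equation}\label{eq:holder}
 W_2(\mu_t,\mu_s)\le C(1+\|\xi\|_2)|t-s|+C|t-s|^H .
\end{equation}
For (iii), take a grid $(t_l)$ of mesh $c/(1+\|\xi\|_2)$, and set $S_u=\sigma(t_l,\mu_{t_l},\gamma_u)$ on $[t_l,t_{l+1})$. If $c$ is small, depending on $\varpi$, then $\|a-S\|\le1/(2K)$. So \eqref{eq:S} holds with $\tau=T$. For distribution-free $\sigma$, mesh $c$ suffices.

For (ii), take $S_u=\sigma(T,\mu_T,\gamma_u)$. Gronwall's inequality gives
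\[
 |X_T|\le C\Big(1+\|\xi\|_2+|\xi|+|Z_T|+\int_0^T|Z_s|\dd s\Big),
\]
and the fourth moments of $Z_s$ are bounded uniformly in $\gamma$. Hence the laws $\mu_T$, as $\gamma$ varies, form a relatively compact subset of $\mathcal P_2(\R^d)$. Choose a finite $\eps_0$-net $(\nu_l)$ for this set, with $\eps_0=1/(16K^2)$. By \eqref{eq:stab}, the terminal law remains within $2\eps_0$ of the net for all $\gamma$ and all initial values in a small ball around $\xi$. For all these solutions,
\[
 \|a_uS_u^{-1}-I\|\le K^2W_2(\mu_u,\mu_T)+\frac14+K\sum_{l,i}\|\sigma(u,\nu_l,i)-\sigma(T,\nu_l,i)\| .
\]
By \eqref{eq:holder} and \eqref{eq:regular}, condition \eqref{eq:S} holds for a common $\tau>0$.
\end{proof}

Write $\zeta_s=\zeta_{T,s}$, and define the weight
\begin{equation}\label{eq:W}
 \cW^\eta:=\cI\big(U^0(\eta+\zeta_T)\big)+\int_0^T\cI\Big(U^s\big[F_s+A_s(\zeta_s-\zeta_T)\big]\Big)\dd s .
\end{equation}
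The terms containing $\eta$ and $F_s$ are the It\^o integrals \eqref{eq:ito}. The terms containing $\zeta$ are given explicitly by \eqref{eq:prod}, and they vanish if $\sigma$ is distribution-free.

\begin{theorem}[Bismut formula]\label{thm:bismut}
Let $H\in(0,1)$, let Assumptions~\ref{ass:lip} and~\ref{ass:diff} hold, and let $T$ be regular. For every $f\in\Bb$, the function $P_Tf$ is $L$-differentiable on $\mathcal P_2(\R^d)$, and
\begin{equation}\label{eq:bismut}
 D^L_\phi(P_Tf)(\mu)=\E\big[f(X_T)\,\cW^{\phi(\xi)}\big],\qquad\phi\in L^2_\mu .
\end{equation}
The same conclusions hold along every fixed path $\gamma$, with $\E^1$ in place of $\E$.
\end{theorem}

\begin{proof}
\noindent\textit{Step 1: smooth test functions.}
Fix $\gamma$. By \eqref{eq:ito}, \eqref{eq:prod}, \eqref{eq:linbound} and \eqref{eq:control}, the integral in \eqref{eq:W} converges in $L^2$, because $H<1$. Moreover,
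\begin{equation}\label{eq:psi}
 \E^1\cW^\eta=0,\qquad\|\cW^\eta\|_2\le\psi(N)\|\eta\|_2,
 \qquad \psi(N):=CL\,n^{(H-1/2)_+}\tau^{-H}.
\end{equation}
The function $\psi$ is nondecreasing and grows at most exponentially. After enlarging the constants, the same $\psi$ serves for all $\gamma$ and all initial values in a ball $\mathcal B$ around $\xi$.

Since $\int_0^TJ_{T,s}A_s\dd s=J_{T,0}-I$, system \eqref{eq:lin} gives
\[
 G_T=J_{T,0}(\eta+\zeta_T)+\int_0^TJ_{T,s}\big[F_s+A_s(\zeta_s-\zeta_T)\big]\dd s .
\]
Each term has the form $J_{T,s}\Psi=\D_{U^s\Psi}X_T$. For $f\in C_b^2$, the chain rule and duality give $\E^1\langle\nabla f(X_T),J_{T,s}\Psi\rangle=\E^1[f(X_T)\cI(U^s\Psi)]$. By Lemma~\ref{lem:smooth}, the derivative of $u_f$ is therefore $\eta\mapsto\E^1[f(X_T)\cW^\eta]$.

\smallskip\noindent\textit{Step 2: bounded measurable test functions.}
Let $\xi+\eta\in\mathcal B$. Integrating Step~1 along the segment gives, for $f\in C^2_b$,
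\begin{equation}\label{eq:seg}
 |u_f(\xi+\eta)-u_f(\xi)|\le\psi(N)\|\eta\|_2\Big(\int_0^1u_{f^2}(\xi+\theta\eta)\dd\theta\Big)^{1/2}.
\end{equation}
Three probability measures on $\R^d$ occur here, and $C_b^2$ is dense in $L^2$ of their sum. So \eqref{eq:seg} holds for all $f\in\Bb$. In particular, $u_f$ is continuous at $\xi$ for all such $f$.

Now let $f\in\Bb$ and $g\in C_b^2$. Apply Step~1 to $g$ and \eqref{eq:seg} to $f-g$, and use the continuity of $u_{(f-g)^2}$. This gives
\[
 \limsup_{\|\eta\|_2\to0}\frac{\big|u_f(\xi+\eta)-u_f(\xi)-\E^1[f(X_T)\cW^\eta]\big|}{\|\eta\|_2}
 \le2\psi(N)\|f-g\|_{L^2(\mu_T)} .
\]
The right-hand side can be made arbitrarily small. This proves the theorem along $\gamma$.

\smallskip\noindent\textit{Step 3: averaging over the chain.}
The solution, the iterates for \eqref{eq:lin} and the controls depend measurably on $\gamma$. Hence $\cW^\eta$ has a jointly measurable version. By \eqref{eq:psi} and \eqref{eq:seg}, the quotient in the last display is at most $2\psi(N)\|f\|_\infty$. This bound is integrable, since $N(r)$ has all exponential moments. Dominated convergence completes the proof.
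\end{proof}

\begin{corollary}\label{cor:grad}
Under the assumptions of Theorem~\ref{thm:bismut}, there is $\Theta<\infty$ such that
\begin{equation}\label{eq:grad}
 \|D^L(P_Tf)(\mu)\|_{L^2_\mu}\le\Theta\,\big[(P_Tf^2)(\mu)-(P_Tf)(\mu)^2\big]^{1/2},\qquad f\in\Bb .
\end{equation}
With $\lambda=\max_i|q_{ii}|$, one can take the following values.
\begin{enumerate}[(i)]
\item If $H>1/2$ and $\sigma$ is uniformly continuous in time, then
\[
 \Theta=C_\varpi T^{-H}\big(1+\lambda T+T\|\mu\|_2\big)^{H-1/2}.
\]
The term $T\|\mu\|_2$ can be omitted if $\sigma$ is distribution-free.
\item If $H=1/2$, or if $H<1/2$ and $\sigma$ is distribution-free, then $\Theta=CT^{-H}$.
\item If $H<1/2$, then $\Theta=T^{-H}e^{C(1+\lambda T+\|\mu\|_2)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The weight is centered, so \eqref{eq:bismut} and \eqref{eq:psi} give \eqref{eq:grad} with $\Theta^2=\E\psi(N)^2$. Insert \eqref{eq:L} and the values of $n$ and $\tau$ from Lemma~\ref{lem:control}. In (i), use Jensen's inequality with $2H-1<1$ and $\E N\le\lambda T$. In (iii), use $\E e^{cN}\le\exp(\lambda T(e^c-1))$.
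\end{proof}

\begin{remark}
(i) The hypotheses of \cite[Theorem~4.7]{CZ} imply Assumptions~\ref{ass:lip} and~\ref{ass:diff}, and they make $\sigma$ uniformly continuous in time. So Theorem~\ref{thm:bismut} covers that setting for every $T$, with a different weight. The unspecified constant in \cite[Corollary~4.8]{CZ} can be taken to be $C_\varpi T^{-H}(1+\lambda T)^{H-1/2}$, uniformly in $\mu$.

(ii) Assumption~\ref{ass:diff} cannot be dropped. If $d=1$, $\sigma=1$ and $b=|\int x\,\mu(\mathrm dx)|$, the solution starting from $x$ is $xe^{t\operatorname{sgn}x}+B^H_t$. Then $x\mapsto(P_T\sin)(\delta_x)$ is not differentiable at $0$.

(iii) For $H<1/2$, uniqueness is proved among solutions for which $t\mapsto\sigma(t,\mu_t,r_t)$ has bounded variation. We do not claim that Assumption~\ref{ass:lip}(ii), or the exponential factor in Corollary~\ref{cor:grad}(iii), is optimal.
\end{remark}

\section{Applications}\label{sec:app}

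\subsection{Analytic dependence on the transition rates}

Write $P^Q_T$ to display the generator. For a matrix $\Delta$ indexed by $\mathbb S$, put $|\Delta|:=\max_i\sum_j|\Delta_{ij}|$. Chains whose rates have different supports need not have equivalent laws. We therefore use the classical uniformization of the chain in place of a likelihood ratio.

\begin{theorem}\label{thm:rates}
Under the assumptions of Theorem~\ref{thm:bismut}, fix $\mu$ and $f\in\Bb$. The map $\Phi(Q):=D^L(P_T^Qf)(\mu)$ extends to an entire function, with values in the complexification of $L^2_\mu$, on the complex matrices with zero row sums. Let $Q$ and $Q+\Delta$ be any two generators whose diagonal entries are bounded in modulus by $\lambda>0$. Then, for every $k\ge1$,
\[
 \Big\|\Phi(Q+\Delta)-\sum_{l=0}^{k-1}\frac1{l!}\partial^l_\Delta\Phi(Q)\Big\|_{L^2_\mu}
 \le\frac{(T|\Delta|)^k}{k!}\,\E\psi(\mathsf N+k)\,\inf_{c\in\R}\|f-c\|_\infty .
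\]
Here $\psi$ is given by \eqref{eq:psi}, and $\mathsf N$ is a Poisson variable of mean $\lambda T$.
\end{theorem}

\begin{proof}
Put $M=\inf_c\|f-c\|_\infty$. Let $\Psi(\gamma)\in L^2_\mu$ be the Lions derivative along $\gamma$. It does not depend on $Q$. By Theorem~\ref{thm:bismut} and \eqref{eq:psi}, we have $\Phi(Q)=\E\Psi(r)$ and $\|\Psi(\gamma)\|_{L^2_\mu}\le M\psi(N(\gamma))$.

Realize $r$ by a Poisson clock of rate $\lambda$ and the transition matrix $I+Q/\lambda$. Let $\gamma_{\mathbf t,\mathbf i}$ be the path that starts at $i_0$ and moves to $i_l$ at time $t_l$. Then
\[
 \Phi(Q)=e^{-\lambda T}\sum_{n\ge0}\ \sum_{i_1,\dots,i_n}\ \prod_{l=1}^n(\lambda I+Q)_{i_{l-1}i_l}
 \int_{0<t_1<\dots<t_n<T}\Psi(\gamma_{\mathbf t,\mathbf i})\dd\mathbf t .
\]
The $n$th term is an $n$-linear form evaluated at $\lambda I+Q$. Its norm with respect to $|\cdot|$ is at most $e^{-\lambda T}M\psi(n)T^n/n!$. Since $\psi$ grows at most exponentially, the series defines an entire function. The functions obtained from two values of $\lambda$ agree on an open set of real matrices with zero row sums, so they coincide.

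For $\theta\in[0,1]$, the matrix $\lambda I+Q+\theta\Delta$ is nonnegative with row sums $\lambda$, and so it has norm $\lambda$. Therefore
\[
 \|\partial_\Delta^k\Phi(Q+\theta\Delta)\|_{L^2_\mu}
 \le Me^{-\lambda T}\sum_{n\ge k}\psi(n)\frac{T^n\lambda^{n-k}|\Delta|^k}{(n-k)!}
 =M(T|\Delta|)^k\,\E\psi(\mathsf N+k).
\]
Taylor's formula completes the proof.
\end{proof}

In the setting of \cite{CZ}, we have $\E\psi(\mathsf N+k)\le C_\varpi T^{-H}(1+k+\lambda T)^{H-1/2}$. The cases $k=1,2$ then give the Lipschitz and quadratic remainder estimates of \cite[Theorem~5.2]{CZ} without the support condition. The constants depend neither on $\mu$ nor on the smallest positive rate.

\subsection{Sharpness of the gradient estimate}

Suppose that $\mu$ is a Dirac mass and that one coordinate of $X_T$ equals $x+Z$. Here $x$ is the initial value of that coordinate, and $Z$ does not depend on $x$. Apply \eqref{eq:grad} at $x=0$ to the function $\sin(\eps y)/\eps$ of this coordinate, and let $\eps\to0$. This gives $\Theta\ge(\E Z^2)^{-1/2}$.

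For $b=0$ and $\sigma=I$ we obtain $\Theta\ge T^{-H}$. So the power of $T$ is optimal for every $H$.

Now let $H>1/2$. As in \cite[Section~5.3]{CZ}, take $d=1$ and $\sigma=r_t\in\{-1,1\}$, where the sign changes at rate $\lambda$. With $b=0$,
\[
 \E Z^2=H(2H-1)\iint_{[0,T]^2}e^{-2\lambda|t-s|}|t-s|^{2H-2}\dd s\dd t\le CT^{2H}(1+\lambda T)^{1-2H}.
\]

Next take $d=4$, $b(x)=(x_2,0,0,0)$ and $\mu=\delta_{Re_2}$, so that $\|\mu\|_2=R$. Let $\sigma(\nu)$ fix the first two coordinates and rotate the last two by the angle $\int x_1\,\nu(\mathrm dx)$. Along the solution this angle is $Rt$. For the third coordinate,
\[
 \E Z^2=H(2H-1)\iint_{[0,T]^2}\cos(R(t-s))|t-s|^{2H-2}\dd s\dd t\le CT^{2H}(1+RT)^{1-2H},
\]
because $|\int_0^y\cos(Rz)z^{2H-2}\dd z|\le C\min\{y,1/R\}^{2H-1}$. Hence the dependence on each of $T$, $\lambda$ and $\|\mu\|_2$ in Corollary~\ref{cor:grad}(i) is optimal.

\subsection{An exceptional terminal time}

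\begin{theorem}\label{thm:counter}
For every $H>1/2$ there are coefficients satisfying Assumptions~\ref{ass:lip} and~\ref{ass:diff}, with $d=1$, no switching and $\sigma=\sigma(t)\in\{-1,1\}$, and there is $f\in C_b(\R)$, such that $x\mapsto(P_1f)(\delta_x)$ is not differentiable at $0$.
\end{theorem}

\begin{proof}
On $[0,\frac12)$ and at $t=1$, put $\sigma=1$ and $b=0$. For $n\ge2$ and $t\in I_n:=[1-2^{1-n},1-2^{-n})$, put $\alpha_t=4^n$ and
\[
 \sigma(t)=(-1)^{\lfloor M_nt\rfloor},\qquad
 b(t,x,\mu)=\alpha_t^{-1}\sin\Big(\alpha_t\int y\,\mu(\mathrm dy)\Big)\sin(\alpha_tx).
\]
Both assumptions hold. The kernel $|t-s|^{2H-2}$ can be approximated in $L^1([0,1]^2)$ by linear combinations of indicators of rectangles. Hence we can choose $M_n$ so large that $\|\sigma\one_J\|_\cH\le16^{-n}$ for all intervals $J\subset I_n$. For $Z=\int\sigma\dd B^H$ this gives
\begin{equation}\label{eq:small}
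 \|Z_{1/2}\|_2\ge\tfrac12,\qquad\|Z_1-Z_s\|_2\le2\cdot16^{-n}\quad(s\in I_n).
\end{equation}
In particular, $\E[Z_1Z_s]\ge0$ for $s\ge1/2$.

The solution starting from $0$ is $X=Z$, and $A=0$. For $\eta=1$, system \eqref{eq:lin} is solved by $G_t=1+\int_{1/2}^{t\vee1/2}\sin(\alpha_sZ_s)\dd s$, because $\E G_t=1$. Put $f_n(y)=-\cos(4^ny)$. By Lemma~\ref{lem:smooth},
\[
 \frac{\mathrm d}{\mathrm dx}(P_1f_n)(\delta_x)\Big|_{x=0}=4^n\int_{1/2}^1\E\big[\sin(4^nZ_1)\sin(\alpha_sZ_s)\big]\dd s .
\]
For a centered Gaussian pair $(Y,Y')$,
\[
 \E[\sin Y\sin Y']=\tfrac12\big(e^{-\|Y-Y'\|_2^2/2}-e^{-\|Y+Y'\|_2^2/2}\big).
\]
So the integrand is nonnegative. For $s\in I_n$, \eqref{eq:small} gives $4^n\|Z_1-Z_s\|_2\le1/8$ and $4^n\|Z_1+Z_s\|_2\ge8$. The integrand is therefore at least $1/4$ on $I_n$. Thus the derivative is at least $2^{n-2}$, while $\|f_n\|_\infty=1$.

If the derivative at $0$ existed for every $f\in C_b(\R)$, the Banach--Steinhaus theorem would make it a bounded functional of $f$. This is a contradiction.
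\end{proof}

\appendix
\section*{Appendix}

\section{Malliavin derivative for the frozen equation}\label{app:frozen}

\begin{proof}[Proof of Lemma~\ref{lem:mall}]
By conditioning on $\sF_0^1$, we may assume that $\xi$ is deterministic. Let $\beta_n$ be spatial mollifications of $\beta$, and let $X^n,J^n$ be the corresponding processes. Then $X^n\to X$ uniformly. The variable $X_t^n$ is a smooth Lipschitz function of the path $Z$. So \eqref{eq:mall} holds for $X^n$, and $\|\D X^n_t\|_\cH$ is bounded uniformly in $n$ and $t$. By \cite[Lemma~1.2.3]{Nua}, $X_t\in\D^{1,2}$ and $\D X^n_t\to\D X_t$ weakly.

Along a subsequence, $J^n_{t,\cdot}$ converges weakly in $L^2([0,t]\times\Omega^1)$ to some $\bar J$. By convexity, $\|\bar J_s-I\|\le e^{K(t-s)}-1$ almost everywhere. Almost surely, $\D_vX_t=\int_0^t\bar J_sa_sv_s\dd s$ for all polynomials $v$. If $e^*\D X_t=0$ for some $e\in\R^d$, then $e^*\bar J_sa_s=0$ for almost every $s$. Taking $s$ close to $t$ gives $e=0$. Thus the Malliavin matrix of $X_t$ is almost surely invertible. By the Bouleau--Hirsch criterion \cite[Theorem~2.1.2]{Nua}, $X_t$ has a density.

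The chain rule holds for Lipschitz functions of a vector in $\D^{1,2}$ that has a density; see \cite[Proposition~1.2.4]{Nua} and the remark following it. Hence $\D X_t=\D Z_t+\int_0^tA_s\D X_s\dd s$. Since $\D_vZ_t=\int_0^ta_sv_s\dd s$, variation of constants gives \eqref{eq:mall}.
\end{proof}

\section{An auxiliary result for the Bismut formula}

\begin{lemma}\label{lem:joint}
Let $E$ be a separable Hilbert space, and let $g:\R^d\times E\to\R^d$ be Lipschitz. Suppose that $g(x,\cdot)$ is Fr\'echet differentiable at $0$ for every $x$. Then $g$ is Fr\'echet differentiable at $(x,0)$ for almost every $x$.
\end{lemma}

\begin{proof}
Let $l(x)$ be the derivative of $g(x,\cdot)$ at $0$, and put
\[
 \omega_j(x)=\sup_{0<\|y\|\le1/j}\frac{|g(x,y)-g(x,0)-l(x)y|}{\|y\|}.
\]
By separability, $l$ and $\omega_j$ are measurable, and $\omega_j\to0$ pointwise. By the theorems of Lusin and Egorov, almost all of $\R^d$ is covered by countably many compact sets on each of which $l$ is continuous and $\omega_j\to0$ uniformly. By the theorems of Lebesgue and Rademacher, almost every $x$ is a density point of one such set $\mathcal C$ and a point of differentiability of $g(\cdot,0)$.

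Fix such an $x$. For $h\to0$, choose $h'$ with $x+h'\in\mathcal C$ and $|h-h'|=o(|h|)$. As $(h,y)\to0$,
\begin{align*}
 g(x+h,y)&=g(x+h',0)+l(x+h')y+o(|h|+\|y\|)\\
 &=g(x,0)+\nabla_xg(x,0)h+l(x)y+o(|h|+\|y\|).\qedhere
\end{align*}
\end{proof}

\end{document}
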